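\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniform estimates for the Ricci iteration on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that along the Ricci iteration on any Fano manifold, with any initial metric and any time step below a dimensional constant, the Ricci potentials and the diameters stay bounded and the partial $C^0$ estimate holds, giving discrete counterparts of theorems of Perelman and Chen-Wang.
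\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a Fano manifold of dimension $n$. All K\"ahler metrics below lie in $2\pi c_1(X)$. To such a metric $\omega$ we attach its Ricci potential $u$ and two probability measures $\mu,\nu$, defined by
$$\Ric(\omega)=\omega-\ddbar u,\qquad \mu=\frac{\omega^n}{\int_X\omega^n},\qquad \nu=e^{-u}\mu.$$
The Ricci iteration with time step $\tau\in(0,1]$ is the sequence of metrics determined by an initial metric $\omega_0$ and
\begin{equation}\label{iter}
\frac{\omega_{k+1}-\omega_k}{\tau}=\omega_{k+1}-\Ric(\omega_{k+1}).
\end{equation}
Each step has a unique solution by \cite{Au,Ya}. The iteration was introduced by Rubinstein \cite{Ru} (see also Keller \cite{Ke}) as a discrete model of the K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}\omega(t)=\omega(t)-\Ric(\omega(t)).
\end{equation}

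Two estimates govern the behavior of \eqref{flow} for large times, and neither needs any stability assumption on $X$. The first, due to Perelman \cite{ST}, bounds the Ricci potential and the diameter. The second is Tian's partial $C^0$ estimate \cite{Ti2}, proved along the flow by Chen-Wang \cite{CW} (see also \cite{Bam}). It is a uniform positive lower bound, for some $m\geq 1$, for the function
\begin{equation}\label{berg}
\rho_m(\omega)(x)=\sup_{0\neq S\in H^0(X,K_X^{-m})}\frac{|S(x)|^2}{\int_X|S|^2d\mu},
\end{equation}
where the norm comes from a Hermitian metric on $K_X^{-1}$ with curvature $\omega$.

It is natural to ask whether these estimates hold along \eqref{iter}. When $X$ admits a K\"ahler-Einstein metric they do, since the iteration then converges modulo automorphisms, by work of Rubinstein \cite{Ru}, Berman-Boucksom-Eyssidieux-Guedj-Zeriahi \cite{BBEGZ} and Darvas-Rubinstein \cite{DR} (see also \cite{ZhK}). These proofs rely on the coercivity of energy functionals, which are not even bounded below when $X$ is K-unstable. Perelman's proof does not carry over either, for lack of a monotone entropy. A direct comparison with the flow is only useful up to times $k\tau$ of order $\log(1/\tau)$.

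In this note we prove these estimates on every Fano manifold, for all small time steps:

\begin{theorem}\label{main}
For every $n$ there are $\tau_0,C>0$ and $m\geq 1$ with the following property. Let $\omega_k$ solve \eqref{iter} on a Fano manifold of dimension $n$, with arbitrary initial metric and with $0<\tau\leq\tau_0$. Then there is $k_0$ such that for all $k\geq k_0$ we have
\begin{equation}\label{est}
\sup_X|u_k|\leq C,\qquad \diam(X,\omega_k)\leq C,\qquad \inf_X\rho_m(\omega_k)\geq C^{-1}.
\end{equation}
If $\tau_0,C,m$ are also allowed to depend on an upper bound for $\sup_X|u_0|$, then we can take $k_0=0$.
\end{theorem}

Equation \eqref{iter} gives $\Ric(\omega_k)\geq(1-\tau^{-1})\omega_k$ for $k\geq 1$. Theorem \ref{main} therefore implies that the sequence $(X,\omega_k)$ is noncollapsed and precompact in the Gromov-Hausdorff topology. By Liu-Sz\'ekelyhidi \cite{LS}, all its limits are homeomorphic to normal projective varieties.

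The proof also gives information on the $H$-functional
$$H(\omega)=-\int_Xu\,d\nu,$$
whose critical points are K\"ahler-Ricci solitons \cite{He}. Dervan-Sz\'ekelyhidi \cite{DS} showed that $H$ decreases to its infimum along \eqref{flow}, and that this infimum is the algebraic invariant of the optimal degeneration of $X$.

\begin{theorem}\label{second}
For every Fano manifold $X$ and every initial metric $\omega_0$, the solutions of \eqref{iter} satisfy
$$\lim_{\tau\to0}\limsup_{k\to\infty}H(\omega_k)=\inf_\omega H(\omega).$$
\end{theorem}

\begin{remark}
We do not settle the question for all time steps. The constant $\tau_0$ comes from a compactness argument, and the range $\tau_0<\tau\leq1$ is not covered. Perelman also bounded $|\nabla u|$ and the scalar curvature along the flow, and we do not prove discrete versions of these two bounds.
\end{remark}

The proof of Theorem \ref{main} has two halves: every orbit visits a fixed bounded set of metrics, and once it has done so it cannot stray far. In section \ref{secto} we prove an oscillation estimate for complex Monge-Amp\`ere equations which is uniform in the background metric. In section \ref{sectr} we use it to obtain the first half. In section \ref{sectf} we show that the almost critical values of $H$ along the flow accumulate only on a countable set. Lastly, in section \ref{sectt} we use a level of $H$ outside this set as a barrier for the iteration. The principle that approximate orbits are confined by a Lyapunov function with few critical values is classical in dynamics, see e.g. \cite{Ben}.

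\section{The oscillation estimate}\label{secto}
We begin with some notation. We write $\Delta=\mathrm{tr}_\omega\ddbar$ and $|\nabla g|^2=|\partial g|^2_\omega$, and set
$$G(\omega)=\int_Xu\,d\mu,\qquad U(\omega)=\osc u.$$
Both $G$ and $H$ are relative entropies and $u$ vanishes somewhere, so $0\leq G,H\leq U$ and $|u|\leq U$. If $\omega+\ddbar\psi$ is K\"ahler, we call $\psi$ a K\"ahler potential and write $\mu_\psi$ for the normalized volume form of this metric. All $\omega$-psh functions in this section are smooth. By \cite{KMM}, the volume $\int_X\omega^n$ is bounded above and below in terms of $n$. We will use Futaki's weighted Poincar\'e inequality \cite{Fu}, which holds for every $\omega$:
\begin{equation}\label{poinc}
\Var_\nu(g)\leq\int_X|\nabla g|^2d\nu.
\end{equation}

The goal of this section is the following estimate. The small coefficient of $U(\omega)$ will be essential.

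\begin{proposition}\label{osc}
Given $h,\ve>0$ there is $C=C(n,h,\ve)$ such that if $G(\omega)\leq h$, then every K\"ahler potential $\psi$ with $\mu_\psi=f\nu$ satisfies
$$\osc\psi\leq\ve U(\omega)+C\left(1+\log\|f\|_{L^2(\nu)}\right).$$
\end{proposition}

\begin{corollary}\label{sob}
If $U(\omega)\leq A$, then there is $C=C(n,A)$ such that $\diam(X,\omega)\leq C$ and
\begin{equation}\label{sobineq}
\|w^2\|_{L^\gamma(\mu)}\leq C\int_X(|\nabla w|^2+w^2)d\mu,\qquad \gamma=\frac{2n}{2n-1},
\end{equation}
for all Lipschitz functions $w$.
\end{corollary}

We need three lemmas. The first is a quantitative form of Berndtsson's convexity theorem \cite{Be1}, applied as in his proof of the openness conjecture \cite{Be2}.

\begin{lemma}\label{tail}
Let $v$ be $\omega$-psh, $t\in\mathbb{R}$, $\ell\geq2$, and $E=\{v\geq t,\ |\nabla v|\leq\ell\}$. Then for all $r\geq0$ we have
$$\nu\{v\leq t-r\}\leq2\exp\left(-\frac{r\,\nu(E)}{4\ell}\right).$$
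\end{lemma}
\begin{proof}
Let $\chi(x)=\log(1+e^{x/\ell})$, so that
$$0<\chi'<\frac12,\qquad 0<\chi''\leq\frac{1}{4\ell^2},\qquad \int_{-\infty}^0\chi''e^{-\chi}dx=\frac{3}{8\ell}.$$
Below, $\chi$ and its derivatives are evaluated at $v-s$, where $s\in\mathbb{R}$. The function $Z(s)=\int_Xe^{-\chi}d\nu$ is increasing and at most $1$. The form
$$\omega_s=\omega+\ddbar\chi(v-s)\geq\frac12\omega+\chi''\sqrt{-1}\partial v\wedge\overline{\partial}v$$
is K\"ahler, with associated measure $\nu_s=e^{-\chi}\nu/Z(s)$, and
$$|\partial v|^2_{\omega_s}\leq\frac{2|\nabla v|^2}{1+2\chi''|\nabla v|^2}.$$
Applying \eqref{poinc} for $\omega_s$ to the function $\chi'$, we get
$$(\log Z)''=\Var_{\nu_s}(\chi')-\int_X\chi''d\nu_s\leq-\int_X\frac{\chi''}{1+2\chi''|\nabla v|^2}d\nu_s\leq-\frac23\int_E\chi''e^{-\chi}d\nu.$$
We integrate over $s\in[t,\infty)$. Since $v\geq t$ on $E$ and $(\log Z)'\geq0$, this gives $(\log Z)'(t)\geq\nu(E)/(4\ell)$. By concavity, $\log Z(t-r)\leq-r\nu(E)/(4\ell)$. The lemma follows because $\nu\{v\leq s\}\leq2Z(s)$.
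\end{proof}

Given $v$ and $0<p<1$, let $q_v(p)=\inf\{t\ |\ \mu\{v\leq t\}\geq p\}$. These quantiles satisfy
$$\mu\{v<q_v(p)\}\leq p\leq\mu\{v\leq q_v(p)\}.$$

\begin{lemma}\label{conc}
If $G(\omega)\leq h$, then there is $C=C(n,h)$ such that for all $\omega$-psh functions $v$, all $0<\delta\leq\frac12$ and all $r\geq0$ we have
$$q_v(1-\delta)\leq q_v(\tfrac12)+e^{C/\delta},\qquad \nu\{v\leq q_v(\tfrac12)-r\}\leq2e^{-r/C}.$$
\end{lemma}
\begin{proof}
Jensen's inequality gives $\int g\,d\mu\leq G(\omega)+\log\int e^gd\nu$ for all bounded $g$. If $B$ has positive measure, the choice $g=-\log\nu(B)\cdot\mathbf{1}_B$ yields
\begin{equation}\label{ent}
\nu(B)\geq e^{-(h+1)/\mu(B)}.
\end{equation}
Write $q=q_v$. Let $\frac14\leq p<p'<1$, and put $d=p'-p$ and $R=q(p')-q(p)$. The set $B=\{q(p)\leq v\leq q(p')\}$ has $\mu(B)\geq d$. Multiplying $\Delta v\geq-n$ by $\min((v-q(p))_+,R)$ and integrating by parts, we get
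$$\int_B|\nabla v|^2d\mu\leq nR.$$
Hence for $t=q(p)$ and $\ell^2=4+2nR/d$, the set $E$ of Lemma \ref{tail} has $\mu(E)\geq d/2$. That lemma and \eqref{ent} then give
\begin{equation}\label{tail2}
\nu\{v\leq q(p)-r\}\leq2\exp\left(-\frac{re^{-C/d}}{\sqrt{1+R}}\right).
\end{equation}
Let $D(p)=1+q(p)-q(\frac14)$, so that $1+R\leq D(p')$. For $r=q(p)-q(\frac14)$, the left hand side of \eqref{tail2} is at least $e^{-4(h+1)}$ by \eqref{ent}. We conclude that
$$D(p)\leq e^{C_1/d}\sqrt{D(p')},\qquad C_1=C_1(n,h).$$
Let $M$ be the supremum of $e^{-12C_1/(1-p)}D(p)$ over $p\in[\frac14,1)$, which is finite since $v$ is bounded. Choosing $d=(1-p)/3$ we obtain
$$D(p)\leq e^{3C_1/(1-p)}e^{9C_1/(1-p)}\sqrt M.$$
Thus $M\leq\sqrt M$, so $M\leq1$. This proves the first inequality, and the second follows from \eqref{tail2} with $p=\frac12$ and $p'=\frac34$.
\end{proof}

The third lemma is a version of Ko\l odziej's estimate \cite{Ko} with explicit constants. We prove it using auxiliary Monge-Amp\`ere equations, in the spirit of Guo-Phong-Tong \cite{GPT}.

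\begin{lemma}\label{kol}
Suppose that $\Theta\geq0$ and $W>0$ are such that
\begin{equation}\label{skoda}
\nu\{v\leq\sup_Xv-\Theta-r\}\leq2e^{-r/W}
\end{equation}
for all $\omega$-psh functions $v$ and all $r\geq0$. Then every K\"ahler potential $\psi$ with $\mu_\psi=f\nu$ satisfies
$$\osc\psi\leq C(n)\left(\Theta+W+W\log\|f\|_{L^2(\nu)}\right).$$
\end{lemma}
\begin{proof}
Let $r_j=\Theta+2W\log(2^{j+1}\|f\|_{L^2(\nu)})$. By \eqref{skoda} and Cauchy-Schwarz, every $\omega$-psh function $v$ satisfies
\begin{equation}\label{cs}
\mu_\psi\{v\leq\sup_Xv-r_j\}\leq2^{-j}.
\end{equation}
Define $s_1=\sup_X\psi-r_1$ and $s_{j+1}=s_j-2^{(1-j)/n}r_{j+1}$. We claim that $\mu_\psi\{\psi\leq s_j\}\leq2^{-j}$ for all $j\geq1$.

For $j=1$ this is \eqref{cs}. If it holds for $j$, we can choose a smooth function $g>0$ with $g>1$ on the compact set $\{\psi\leq s_j\}$ and $\eta^n:=\int g\,d\mu_\psi\leq2^{1-j}$. By \cite{Ya} there is a K\"ahler potential $v$ with $\mu_v=\eta^{-n}g\mu_\psi$ and $\sup_Xv=0$. Since $\eta\leq1$, at a minimum point of $\psi-\eta v$ we have
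$$\omega+\ddbar\psi\geq\eta(\omega+\ddbar v).$$
At this point $g\leq1$, and so $\psi>s_j$. It follows that $\psi>s_j+\eta v$ on all of $X$. Therefore $\{\psi\leq s_{j+1}\}\subset\{v\leq-r_{j+1}\}$, and \eqref{cs} gives the claim for $j+1$.

Since $\mu_\psi$ is positive on nonempty open sets, we get $\inf_X\psi\geq\lim_js_j$. Summing the series completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
Let $\Theta$ be the supremum of $\sup_Xv-q_v(\frac12)$ over all $\omega$-psh functions $v$. It is finite, because this difference is at most $2(\sup_Xv-\int v\,d\mu)$, which is bounded by Green's formula. By Lemma \ref{conc}, \eqref{skoda} holds with this $\Theta$ and with $W=C(n,h)$. In view of Lemma \ref{kol}, it is enough to show that for every $\ve>0$ we have
\begin{equation}\label{theta}
\Theta\leq\ve U(\omega)+C(n,h,\ve).
\end{equation}
Take $\delta>0$ so small that $\eta:=2(2\delta)^{1/n}\leq\frac12$. Given an $\omega$-psh function $v$, let $t=q_v(1-\delta)$. Choose a smooth function $\delta\leq g\leq1$ which equals $\delta$ on $\{v\leq t\}$ and $1$ on $\{v\geq t+1\}$. Then $c=\int g\,d\mu$ lies in $[\delta,2\delta]$. Solve $\mu_\psi=c^{-1}g\mu$. The density of this measure with respect to $\nu$ is at most $e^{U(\omega)}/\delta$, so Lemma \ref{kol} gives
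$$\osc\psi\leq C(\Theta+U(\omega)+1-\log\delta),\qquad C=C(n,h).$$
On $\{v\geq t+1\}$ the arithmetic-geometric mean inequality gives $n+\Delta\psi\geq2n/\eta$, hence $\Delta(v+\eta\psi)\geq n-\eta n>0$. The maximum of $v+\eta\psi$ is therefore attained outside this set, and $\sup_Xv\leq t+1+\eta\osc\psi$. Using Lemma \ref{conc} and taking the supremum over $v$, we obtain
$$\Theta\leq e^{C/\delta}+1+C\eta(\Theta+U(\omega)+1-\log\delta).$$
Choosing $\delta$ small in terms of $n,h,\ve$ gives \eqref{theta}.
\end{proof}

The idea of deducing Sobolev inequalities from Monge-Amp\`ere estimates is due to Guo-Phong-Song-Sturm \cite{GPSS}. In our situation the deduction is short.

\begin{proof}[Proof of Corollary \ref{sob}]
Let $P\geq0$ be smooth with $\|P\|_{L^{2n}(\mu)}=1$, and solve $\mu_\psi=c^{-n}(1+P)^n\mu$, where $1\leq c\leq2$. Proposition \ref{osc} gives $\osc\psi\leq C$, and we have $n+\Delta\psi\geq nP/2$. The function $b=1+\sup_X\psi-\psi$ satisfies $1\leq b\leq C$ and
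$$\int_X\frac{w^2}{b}\Delta\psi\,d\mu=\int_X\mathrm{Re}\langle\partial(w^2/b),\partial b\rangle d\mu\leq\int_X|\nabla w|^2d\mu.$$
Hence
$$\int_XPw^2d\mu\leq C\int_X\frac{w^2}{b}(n+\Delta\psi)d\mu\leq C\int_X(|\nabla w|^2+w^2)d\mu,$$
and \eqref{sobineq} follows by duality. Applied to cutoff functions, it gives $\mu(B(x,r/2))^{1/\gamma}\leq Cr^{-2}\mu(B(x,r))$ for $r\leq1$. Iterating over $r=2^{-j}$ we get $\mu(B(x,1))\geq C^{-1}$ for all $x$, which bounds the diameter.
\end{proof}

\section{Recurrence of the iteration}\label{sectr}
Our next goal is to show that every orbit visits a fixed bounded set. From now on we assume $\tau\leq\frac12$, and we write $a=1-\tau$, so that $a^{-1}\leq e^{2\tau}$.

\begin{proposition}\label{rec}
There is $A_0=A_0(n)$ such that every solution of \eqref{iter} satisfies $U(\omega_k)\leq A_0$ for some $k$.
\end{proposition}

We regard a Hermitian metric $e^{-\phi}$ on $K_X^{-1}$ as a volume form. If its curvature $\omega=\ddbar\phi$ is positive, then $\nu=e^{-\phi}/\int_Xe^{-\phi}$, and we set
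\begin{equation}\label{defF}
F(\phi)=\log\frac{\mu}{e^{-\phi}}=u-\log\int_Xe^{-\phi}.
\end{equation}
We normalize the initial metric by $\int_Xe^{-\phi_0}=1$, and lift \eqref{iter} to
\begin{equation}\label{iter2}
\phi_{k+1}-\phi_k=\tau F_{k+1},\qquad F_k=F(\phi_k).
\end{equation}
The symbol $\|\cdot\|$ denotes the sup norm. At a maximum point of $\phi-\phi'$ we have $F(\phi)-F(\phi')\leq\phi-\phi'$. Hence any two positively curved metrics satisfy
\begin{equation}\label{comp}
a\sup_X(\phi-\phi')\leq\sup_X\big((\phi-\tau F(\phi))-(\phi'-\tau F(\phi'))\big).
\end{equation}
In particular, two solutions of \eqref{iter2} satisfy $\|\phi_k-\phi_k'\|\leq a^{-k}\|\phi_0-\phi_0'\|$. Applying \eqref{comp} to $\phi_k$ and $\phi_{k+1}$, in both orders, gives $a\sup F_{k+1}\leq\sup F_k$ and $a\inf F_{k+1}\geq\inf F_k$. Thus
\begin{equation}\label{growth}
\|F_k\|\leq e^{2k\tau}\|F_0\|,\qquad U(\omega_k)\leq e^{2k\tau}U(\omega_0).
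\end{equation}
The next lemma replaces the lower bound for the scalar curvature along the flow.

\begin{lemma}\label{semi}
For all $k\geq1$ we have
$$aF_{k+1}-F_k=\log\frac{\mu_{k+1}}{\mu_k}\leq n\left(2\tau+\frac1k\right).$$
\end{lemma}
\begin{proof}
The equality follows from \eqref{defF} and \eqref{iter2}. Let $r_k=\sup_X(\mu_{k+1}/\mu_k)^{1/n}$. At a point where this supremum is attained we have $\Ric(\omega_k)\leq\Ric(\omega_{k+1})$. Since $\tau\Ric(\omega_{k+1})=\omega_k-a\omega_{k+1}$, this reads
$$(1+a)\omega_k\geq\omega_{k-1}+a\omega_{k+1}.$$
Minkowski's determinant inequality gives $1+a\geq r_{k-1}^{-1}+ar_k$. So $ar_1\leq2$, and by induction $ar_k\leq1+\frac1k$.
\end{proof}

\begin{lemma}\label{avg}
There is $C_0=C_0(n)$ such that $\limsup_{k\to\infty}\frac1k\sum_{j=1}^kG(\omega_j)\leq C_0$.
\end{lemma}
\begin{proof}
Write $\omega_k=\omega_0+\ddbar w_k$, normalized by $\nu_k=e^{-w_k}\nu_0$. Then $w_k$ vanishes somewhere, and $w_{k+1}-w_k=\tau u_{k+1}+c_k$ for a constant $c_k$. By Jensen's inequality,
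$$1=\int_Xd\nu_k=e^{c_k}\int_Xe^{\tau u_{k+1}}d\nu_{k+1}\leq e^{c_k},$$
so $c_k\geq0$. Let $\mathcal{E}$ be the Monge-Amp\`ere energy, that is, the concave functional with $\mathcal{E}(0)=0$ whose differential at $w$ is $\mu_w$. Then
$$\mathcal{E}(w_{k+1})-\mathcal{E}(w_k)\geq\int_X(w_{k+1}-w_k)d\mu_{k+1}\geq\tau G(\omega_{k+1}),$$
and so
$$\tau\sum_{j=1}^kG(\omega_j)\leq\mathcal{E}(w_k)\leq\sup_Xw_k\leq\osc w_k.$$

Fano manifolds of dimension $n$ form a bounded family \cite{KMM}, so the Lelong numbers of $\omega_0$-psh functions are bounded in terms of $n$. By the uniform Skoda theorem \cite{Ze} (cf. \cite{Ti1}), there is $\alpha=\alpha(n)>0$ such that $\int_Xe^{-\alpha(v-\sup v)}d\nu_0$ is bounded over all $\omega_0$-psh functions $v$. Thus \eqref{skoda} holds for $\omega_0$, with $W=1/\alpha$ and some $\Theta$ depending on $\omega_0$. Lemma \ref{semi} gives $\log(\mu_k/\nu_0)\leq2nk\tau+O(\log k)$. By Lemma \ref{kol} we get $\osc w_k\leq C(n)k\tau+O(\log k)$, as required.
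\end{proof}

\begin{lemma}\label{contr}
Let $N=\lceil1/\tau\rceil$ and $h,\ve>0$. If $G(\omega_0)\leq h$, then
$$U(\omega_{2N})\leq\ve U(\omega_0)+C(n,h,\ve).$$
\end{lemma}
\begin{proof}
Note that $1\leq N\tau\leq2$. Let $\psi$ be the K\"ahler potential for $\omega_0$ with $\mu_\psi=\nu_0$ and $\sup_X\psi=0$, and let $B=\osc\psi$. The metric $\phi_0'=\phi_0+\psi$ has $F(\phi_0')=\psi$. By \eqref{growth}, the solution $\phi_j'$ of \eqref{iter2} starting there stays within $CB$ of $\phi_0'$ for $j\leq3N$. By \eqref{comp}, it also stays within $CB$ of $\phi_j$. Hence
$$\|\phi_j-\phi_0\|\leq CB,\qquad j\leq3N,$$
for an absolute constant $C$.

For $j\geq N$, Lemma \ref{semi} gives $a^{j+1}F_{j+1}\leq a^jF_j+3n\tau$. So $a^jF_j\leq a^iF_i+12n$ whenever $N\leq i\leq j\leq3N$. Summing \eqref{iter2}, we find
\[\begin{split}
\phi_{2N}-\phi_N&\geq\Big(\tau\sum_{N<i\leq2N}a^{-i}\Big)(a^{2N}F_{2N}-12n),\\
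\phi_{3N}-\phi_{2N}&\leq\Big(\tau\sum_{2N<j\leq3N}a^{-j}\Big)(a^{2N}F_{2N}+12n).
\end{split}\]
In both lines the first factor on the right is at least $1$, so $\|F_{2N}\|\leq C(n)(1+B)$. We conclude by applying Proposition \ref{osc}, with $f=1$, to bound $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rec}]
Let $h=2C_0+1$. By Lemma \ref{avg} and the pigeonhole principle, there is a progression $k_i=k'+2Ni$, $i\geq0$, such that for infinitely many $I$ we have $G(\omega_{k_i})\leq h$ for at least half of the indices $i<I$. Let $\ve=e^{-9}/2$ and $A_0=C(n,h,\ve)/\ve$, with the constant from Lemma \ref{contr}.

Suppose that $U(\omega_k)>A_0$ for all $k$. When $G(\omega_{k_i})\leq h$, Lemma \ref{contr} shows that $U(\omega_{k_{i+1}})\leq e^{-9}U(\omega_{k_i})$. For the other indices, \eqref{growth} gives $U(\omega_{k_{i+1}})\leq e^8U(\omega_{k_i})$. Thus $U(\omega_{k_I})\leq e^{-I/2}U(\omega_{k'})$ for infinitely many $I$, a contradiction.
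\end{proof}

\section{The soliton levels}\label{sectf}
We now turn to the flow \eqref{flow}, which we lift to $\dot\phi=F(\phi)$ with $\int_Xe^{-\phi(0)}=1$. Along it we have $\dot u=\Delta u+u+H$ and $\dot\nu=-(u+H)\nu$. These give the well-known formula \cite{Pa,PSSW}
\begin{equation}\label{mono}
\frac{d}{dt}H(\omega(t))=-Q(\omega(t)),\qquad Q(\omega):=\int_X|\nabla u|^2d\nu-\Var_\nu(u)\geq0.
\end{equation}
We need two facts about flows whose initial metrics are controlled only through $U$.

\begin{proposition}\label{perel}
Suppose that $U(\omega(0))\leq A$. Then $\|F\|\leq Ae^t$, and for $0<t_0<T$ we have
\begin{equation}\label{short}
|\nabla F|+|\Delta F|+|\ddot\phi|\leq C(n,A,t_0,T)\quad\text{on }X\times[t_0,T].
\end{equation}
Moreover, for all $t\geq1$ we have
\begin{equation}\label{long}
|u|+|\nabla u|+|\Delta u|+\diam(X,\omega(t))+C_S(\omega(t))\leq C(n,A),
\end{equation}
where $C_S$ is the usual Sobolev constant in real dimension $2n$.
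\end{proposition}

\begin{proposition}\label{levels}
There is a countable set $\mathcal{S}\subset[0,\infty)$ with the following property. Let $\omega_i(t)$ be solutions of \eqref{flow} on Fano manifolds $X_i$ of dimension $n$, with $\sup_iU(\omega_i(0))<\infty$. Let $t_i\geq3$ be such that $Q(\omega_i(t_i))\to0$. Then, along a subsequence,
$$H(\omega_i(t_i))\to h_\infty\in\mathcal{S},\qquad\lim_{i\to\infty}U(\omega_i(t_i))\leq ne^{n+h_\infty}.$$
\end{proposition}

The second of these rests on the following theorem of Chen-Wang. A $\mathbb{Q}$-Fano variety is a normal projective variety with log terminal singularities and ample anticanonical class.

\begin{theorem}[\cite{CW}; see also \cite{CSW}]\label{cw}
Consider solutions of \eqref{flow} on Fano manifolds of dimension $n$ which satisfy \eqref{long}, with a fixed constant, for $t\in(-2,2)$.
\begin{itemize}
\item[(i)] There are $m\geq1$ and $c>0$, depending only on $n$ and that constant, such that $\rho_m(\omega(0))\geq c$.
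\item[(ii)] Any sequence of such metrics $\omega_i(0)$ has a subsequence which converges in the Gromov-Hausdorff sense to a $\mathbb{Q}$-Fano variety $Y$. The convergence is smooth on the regular part of $Y$, with no loss of volume. The limit metric is the curvature of a bounded psh metric on $K_Y^{-1}$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Proposition \ref{perel}]
The first part is Bando's smoothing argument \cite{Ban}. With $\Box=\partial_t-\Delta$ we have
$$\Box F=F,\qquad\Box|\nabla F|^2=|\nabla F|^2-|\nabla\nabla F|^2-|\nabla\overline{\nabla}F|^2,\qquad\Box\Delta F=\Delta F-|\nabla\overline{\nabla}F|^2.$$
Hence $\Box(F^2+t|\nabla F|^2)\leq2(F^2+t|\nabla F|^2)$, and so $F^2+t|\nabla F|^2\leq A^2e^{2t}$. Next, both $y=\Delta F$ and $y=2|\nabla F|^2-\Delta F$ satisfy
$$\Box y\leq y-\frac1n(\Delta F)^2\leq y-\frac1n(y-C)_+^2$$
on $[t_0/2,T]$. Comparison with the corresponding ODE bounds them above on $[t_0,T]$, regardless of their initial values. Since $\ddot\phi=\Delta F+F$, this proves \eqref{short}.

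In particular, the scalar curvature $n-\Delta F$ is bounded for $t\in[\frac12,1]$. Corollary \ref{sob} applies to $\omega(\frac12)$. By Jensen's inequality it gives, for all $\sigma>0$,
$$\int_Xw^2\log w^2d\mu\leq\sigma\int_X|\nabla w|^2d\mu+C(n,A,\sigma)\qquad\text{when }\int_Xw^2d\mu=1.$$
So Perelman's entropy of $\omega(\frac12)$ is uniformly bounded below at scales in any fixed compact subset of $(0,\infty)$. By its monotonicity, the entropy of $\omega(1)$ is uniformly bounded below at all scales in $(0,1]$. As shown in \cite{Ye,Zh}, this family of logarithmic Sobolev inequalities and the scalar curvature bound imply $C_S(\omega(1))\leq C(n,A)$.

Finally, Perelman's estimates \cite{ST} and the uniform Sobolev inequality of \cite{Ye,Zh} bound the left hand side of \eqref{long} for all $t\geq1$. The bound depends only on $n$, the volume, and upper bounds for $C_S$, $|u|$, $|\nabla u|$ and $|\Delta u|$ at $t=1$ (see \cite{Ji} for this dependence). We have controlled all of these.
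\end{proof}

\begin{proof}[Proof of Proposition \ref{levels}]
By Proposition \ref{perel} and Theorem \ref{cw}, we may assume that $(X_i,\omega_i(t_i))$ converges to a $\mathbb{Q}$-Fano variety $(Y,\omega_\infty)$. The Ricci potentials $u_i$ are uniformly bounded and Lipschitz. We may therefore assume that they converge to a function $u$ on $Y$, uniformly, and smoothly on the regular part. Let $\mu$ and $\nu=e^{-u}\mu$ be the limit probability measures. Then
$$H_i:=H(\omega_i(t_i))\to h_\infty:=-\int_Yu\,d\nu,\qquad U(\omega_i(t_i))\to\osc u.$$

We first check that $\omega_\infty$ is a soliton. The functions
$$P_i=|\nabla u_i|^2-\Delta u_i-u_i-H_i$$
are uniformly bounded. Applying Cauchy-Schwarz to the nonnegative quadratic form given by \eqref{poinc}, we get
$$\left(\int_{X_i}gP_i\,d\nu_i\right)^2\leq Q(\omega_i(t_i))\int_{X_i}|\nabla g|^2d\nu_i$$
for all smooth $g$. Hence the smooth limit of $P_i$ on the regular part of $Y$ is zero, and $\int|P_i|d\nu_i\to0$. The weighted Bochner formula now gives
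$$\int_{X_i}|\nabla\nabla u_i|^2d\nu_i=\int_{X_i}P_i(|\nabla u_i|^2-\Delta u_i)d\nu_i\to0.$$
Thus $\nabla^{1,0}u$ is holomorphic on the regular part, and it extends to $Y$ by normality. Its imaginary part preserves $\omega_\infty$, and hence the $L^2$ norms on plurianticanonical sections. The closure of its flow is therefore a compact torus $T$ of automorphisms preserving $\omega_\infty$. If $T$ is trivial, then $u=0$ and $h_\infty=0$, and we include $0$ in $\mathcal{S}$.

Otherwise we compute $h_\infty$ as in \cite{DS,He}. Let $\theta:Y\to\mathfrak{t}^*$ be the moment map for the canonical lift of $T$ to $K_Y^{-1}$. By Berman-Witt Nystr\"om \cite{BWN}, $\theta$ is bounded and $\theta_*\mu$ is the Duistermaat-Heckman measure $\lambda$, namely the limit of the rescaled weight distributions of $T$ on $H^0(Y,K_Y^{-m})$. In particular, $\lambda$ is determined by the multigraded Hilbert series of a finitely generated ring. After fixing a basis of the weight lattice, this series is a rational function with integer coefficients. So only countably many measures $\lambda$ can occur.

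The total mass of $\nu$ is unchanged under pullback by the complexification of $T$, and differentiating this fact gives $\int_Y\theta\,d\nu=0$. Since $u$ is a Hamiltonian for an element of $\mathfrak{t}$, it follows that $u=\langle\theta,\xi\rangle-h_\infty$ for some $\xi\in\mathfrak{t}$. The convex function
$$\Psi(\eta)=\int_{\mathfrak{t}^*}e^{-\langle x,\eta\rangle}d\lambda(x)$$
then satisfies $\Psi(\xi)=e^{-h_\infty}$ and $d\Psi(\xi)=-e^{-h_\infty}\int_Y\theta\,d\nu=0$. Therefore $h_\infty=-\log\min\Psi$ depends only on $\lambda$, and these numbers form a countable set $\mathcal{S}$.

It remains to bound $\osc u$. By Okounkov \cite{Ok}, $\lambda$ is an affine image of the normalized Lebesgue measure on a convex body $K\subset\mathbb{R}^n$. So $u$ has the same distribution as an affine function $l$ on $K$, and also the same range, because $u$ is continuous and $\mu$ has full support. Let $l$ attain its minimum $l_0$ at $x_0$. The convex hull of a level set of $l$ and of two points where $l$ is minimal and maximal lies in $K$. Comparing volumes, we see that the density of the distribution of $l$ is at most $n/\osc u$. Thus
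$$1=\int_Ye^{-u}d\mu\leq\frac{ne^{-l_0}}{\osc u}.$$
On the other hand, the vector field $(x-x_0)e^{-l}$ has nonnegative outward flux through $\partial K$, and its divergence is $(n-l+l_0)e^{-l}$. This gives $n+h_\infty+l_0\geq0$. Combining the two inequalities, we get $\osc u\leq ne^{n+h_\infty}$.
\end{proof}

\section{Trapping the iteration}\label{sectt}
We can now confine the iteration. Let $\mathcal{K}(A,h)$ be the set of metrics with $U(\omega)\leq A$ and $H(\omega)\leq h$.

\begin{proposition}\label{trap}
Let $h\in(0,\infty)\backslash\mathcal{S}$ and $A\geq ne^{n+h}+2$. There are $T,\tau_1>0$, depending only on $n,A,h$, with the following property. If $\tau\leq\tau_1$ and $\omega_0\in\mathcal{K}(A,h)$, then $\omega_k\in\mathcal{K}(A,h)$ for some $k$ with $2\leq k\tau\leq T$.
\end{proposition}

Its proof uses the following comparison between the iteration and the flow with the same initial metric.

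\begin{lemma}\label{approx}
Given $A,\ve>0$ and $T\geq1$, there is $\tau_2=\tau_2(n,A,T,\ve)>0$ such that if $U(\omega_0)\leq A$, $\tau\leq\tau_2$, $1\leq t\leq T$ and $|k\tau-t|\leq\tau$, then
$$|U(\omega_k)-U(\omega(t))|+|H(\omega_k)-H(\omega(t))|\leq\ve.$$
\end{lemma}
\begin{proof}
We work on the time interval $[0,T+2]$, and constants may depend on $n,A,T$. Let $e_j=\|\phi_j-\phi(j\tau)\|$ and let $\tau\leq t_0\leq\frac14$. Both $F_j$ and $F(\phi(t))$ are bounded, so $e_j\leq Ct_0$ when $j\tau\leq2t_0$. For $j\tau\geq t_0$, \eqref{short} gives
$$\big\|\phi((j+1)\tau)-\tau F(\phi((j+1)\tau))-\phi(j\tau)\big\|\leq C(t_0)\tau^2,$$
and so $ae_{j+1}\leq e_j+C(t_0)\tau^2$ by \eqref{comp}. It follows that $e_*:=\max_je_j\leq Ct_0+C(t_0)\tau$. Since $t_0$ is arbitrary, $e_*\to0$ as $\tau\to0$, uniformly in $X$ and $\omega_0$.

For $j\tau\geq\frac14$, Lemma \ref{semi} gives $F_{j+1}\leq F_j+C\tau$. Hence for every positive multiple $\sigma=i\tau\leq\frac14$ of $\tau$ we have
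$$\frac{\phi_{k+i}-\phi_k}{\sigma}-C\sigma\leq F_k\leq\frac{\phi_k-\phi_{k-i}}{\sigma}+C\sigma.$$
Since $|\ddot\phi|\leq C$ on $[\frac14,T+2]$, we deduce that
$$\|F_k-F(\phi(t))\|\leq C\sigma+\frac{2e_*}{\sigma}.$$
Thus both $\phi_k-\phi(t)$ and $F_k-F(\phi(t))$ tend to zero uniformly as $\tau\to0$. By \eqref{defF}, so do $u_k-u(t)$ and $\log(\nu_k/\nu(t))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trap}]
We claim that there is $\delta=\delta(n,A,h)\in(0,1)$ such that every flow starting in $\mathcal{K}(A,h)$ satisfies, for all $t\geq3$,
\begin{equation}\label{gap}
Q(\omega(t))\leq\delta\quad\Longrightarrow\quad\omega(t)\in\mathcal{K}(A-1,h-\delta).
\end{equation}
If not, we apply Proposition \ref{levels} to a sequence of counterexamples with $\delta\to0$. By \eqref{mono} we have $h_\infty\leq h$, and the inequality is strict because $h\notin\mathcal{S}$. Also, the limit of $U$ is at most $ne^{n+h}\leq A-2$. So the conclusion of \eqref{gap} holds far along the sequence, which is a contradiction.

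Since $0\leq H\leq h$ along the flow starting at $\omega_0$, \eqref{mono} provides a time $t\in[3,3+h/\delta]$ with $Q(\omega(t))\leq\delta$. Let $T=4+h/\delta$ and $\tau_1=\min(\frac12,\tau_2(n,A,T,\delta))$, and choose $k$ with $|k\tau-t|\leq\tau$. By \eqref{gap} and Lemma \ref{approx}, we have $\omega_k\in\mathcal{K}(A,h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_0$ be as in Proposition \ref{rec}. Choose $h>A_0$ with $h\notin\mathcal{S}$, let $A=ne^{n+h}+2>A_0$, and let $\tau_0=\tau_1$ and $T$ be given by Proposition \ref{trap}. All these constants depend only on $n$.

By Proposition \ref{rec} there is $k_0$ with $H(\omega_{k_0})\leq U(\omega_{k_0})\leq A_0$, so $\omega_{k_0}\in\mathcal{K}(A,h)$. Applying Proposition \ref{trap} repeatedly, we see that from then on the iteration returns to $\mathcal{K}(A,h)$ at least once every $T/\tau$ steps. By \eqref{growth},
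$$U(\omega_k)\leq A':=e^{2T}A\qquad\text{for all }k\geq k_0.$$
This is the first estimate in \eqref{est}, and the second follows from Corollary \ref{sob}.

For the third, fix $k\geq k_0$ and run the flow with $\omega(0)=\omega_k$. Proposition \ref{perel} and Theorem \ref{cw} give $\rho_m(\omega(3))\geq c$, where $m$ and $c$ depend only on $n$ and $A'$. On $[0,3]$ we have $\|F\|\leq A'e^3$, so the Hermitian metrics $e^{-\phi}$ and the volume forms $\mu=e^{F-\phi}$ at times $0$ and $3$ are uniformly equivalent. By \eqref{berg} we conclude that $\rho_m(\omega_k)\geq C^{-1}$.

For the last assertion of the theorem, we repeat the argument with $k_0=0$ and with $A_0$ replaced by an upper bound for $U(\omega_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Given $\ve>0$, choose $h\notin\mathcal{S}$ with $\inf H<h<\inf H+\ve$. By \cite{DS}, the flow starting at $\omega_0$ has $H(\omega(t_1))<h$ for some $t_1\geq1$. Let $A=\max(U(\omega(t_1)),ne^{n+h})+2$. By Lemma \ref{approx}, for small $\tau$ the iteration enters $\mathcal{K}(A,h)$. By Proposition \ref{trap}, it then lies in this set along a sequence $k_1<k_2<\cdots$ with $(k_{i+1}-k_i)\tau\leq T$, where $T$ is independent of $\tau$.

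Every large $k$ satisfies $1\leq(k-k_i)\tau\leq T+1$ for some $i$. Comparing with the flow starting at $\omega_{k_i}$, using Lemma \ref{approx} and \eqref{mono}, we get $H(\omega_k)\leq h+\ve$ once $\tau$ is small enough. Thus $\inf H\leq\limsup_kH(\omega_k)\leq\inf H+2\ve$ for all small $\tau$.
\end{proof}

\begin{remark}
Proposition \ref{rec} holds for all $\tau\leq\frac12$. We need $\tau$ to be smaller only to make the error in Lemma \ref{approx} less than the gap $\delta$ in \eqref{gap}. For larger time steps our argument does not exclude orbits which return to a bounded set infinitely often, with higher and higher excursions in between.
\end{remark}

\begin{remark}
One may also ask whether $(X,\omega_k)$ converges for a fixed small $\tau$. The natural candidate for the limit is a metric $\omega$ on a $\mathbb{Q}$-Fano variety which satisfies $\tau\Ric(\omega)+(1-\tau)\omega=g^*\omega$ for some automorphism $g$. Theorem \ref{main} supplies compactness, but we do not know how to rule out other recurrent behavior.
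\end{remark}

\end{document}
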